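\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{On computing minimal decompositions of general tensors}
\author{Claude}
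\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be the dimension of the cone of rank one tensors in a tensor space of dimension $N$. We prove that a decomposition of a general tensor can be computed in time $2^{m^{O(1)}}$, with exactly as many terms as the generic rank if $m\nmid N$, and with at most one more otherwise. For tensors with bounded sides this time is quasi-polynomial in $N$, whereas elimination is exponential in $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V=V_1\otimes\dots\otimes V_k$, with $\dim V_f=a_f\geq 2$, and let $X\subset V$ be the set of rank one tensors, that is, the punctured cone over the Segre variety. Set
$$
N=\dim V=a_1\cdots a_k,\qquad m=\dim X=1+\sum_{f=1}^k(a_f-1).
$$
A \textit{decomposition} of $T\in V$ is an expression $T=x_1+\dots+x_r$ with $x_i\in X$. It is \textit{minimal} if $r$ is as small as possible. For general $T$ the minimal length is the \textit{generic rank}, the least $r$ for which the $r$-secant variety of the Segre variety fills $\P^{N-1}$. It is at least $\lceil N/m\rceil$. The format $(a_1,\dots,a_k)$ is \textit{perfect} if $m$ divides $N$.

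Tensor decomposition is a principal motivation for the study of secant defectivity, and much is now known about the length of a minimal decomposition. We mention \cite{AH95} for Veronese varieties, \cite{Li85}, \cite{AOP09}, \cite{CGG11} for Segre varieties, and \cite{AMR19}, \cite{ABGO24} for Segre-Veronese varieties. By \cite{BC23}, the generic rank never exceeds $N/m+m$. These results show that short decompositions exist, but they do not produce one for a given $T$.

In this paper we address the problem of finding such a decomposition. The known polynomial time algorithms work far below the generic rank. For general tensors of given rank in $(\C^a)^{\otimes k}$ they reach rank $O(a^{\lfloor k/2\rfloor})$, while the generic rank is about $a^{k-1}/k$ (see \cite{JLV22}, \cite{KMW24}, and \cite{SLK25} for the symmetric case). At the generic rank there are algebraic methods for special formats (\cite{OO13}, \cite{HOOS15}, \cite{LMR21}), and numerical methods without a complexity guarantee (\cite{Ni14}, \cite{BDHM15}). To our knowledge, the best general bound comes from solving a system of $N$ polynomial equations. It is exponential in $N$, and so doubly exponential in the number of factors.

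We show that the problem can be reduced to a system whose number of unknowns is polynomial in $m$. Our main result is the following.

\begin{Theorem}\label{main}
There are a deterministic algorithm and, for every format, a dense Zariski open subset $\mathcal U\subset V$ with the following property. Given $\varepsilon\in(0,1)$ and $T\in\mathcal U$ whose entries are Gaussian integers of at most $\beta$ bits, the algorithm computes to within $\varepsilon$ the terms of an exact decomposition of $T$, using
$$
2^{m^{O(1)}}\big(\beta+\log(1/\varepsilon)\big)^{O(1)}
$$
bit operations. If the format is not perfect, the decomposition is minimal. If it is perfect, the decomposition has at most one term more than a minimal one.
\end{Theorem}

The implied constants are absolute. If the $a_f$ are bounded, or bounded by a fixed power of $\log N$, then the running time is quasi-polynomial in the size of the input. For instance, when $k+1$ is not a power of two, a minimal decomposition of a general tensor in $(\C^2)^{\otimes k}$ is found in time $N^{(\log N)^{O(1)}}$, up to the factor accounting for precision. In Corollary~\ref{every} we deduce an approximation statement for every tensor.

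The theorem has limitations. The exponent of $m$ is very large, so the result improves on elimination only in high order, and it is not meant as a practical method. We do not know how to remove the extra term in perfect formats, and we do not treat partially symmetric tensors.

We now explain the strategy. Following \cite{BM26}, a list of rank one tensors with sum zero is called a \textit{cancellation}. Buczy\'nski and Micha{\l}ek observed that, if the tangent spaces at the terms of a cancellation span $V$, then every tensor is decomposed by perturbing and rescaling it. Such a cancellation has more parameters than $V$ has dimensions, because its moduli are not used. Here we use all the moduli but one. We construct a family of cancellations, depending on only $m^{O(1)}$ parameters $\theta$, whose tangent spaces span a subspace $\Lambda(\theta)$ of codimension $m^{O(1)}$. We then solve
$$
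T\in\Lambda(\theta)+p_1+\dots+p_h
$$
for $\theta$ and for $h\leq m^{O(1)}$ further rank one tensors $p_i$. Everything else is linear algebra and a fixed point iteration.

Our cancellations are assembled from pieces given by Poisson summation over codes. Rescaling a piece does not change its tangent spaces, so each piece wastes one parameter, and there are too many pieces to afford this. The main point is that gluing the pieces into a chain reduces the total waste to a single parameter.

To prove that the resulting system is solvable we take flat limits of spans of tangent spaces, and describe them by Hamming distances, in the spirit of \cite{AMR19}. We also use the relation between codes and coordinate points from \cite{CGG02}, the splitting of a factor from \cite{AOP09}, and the stationarity argument of \cite{Ad88} and \cite{BC23}.

The paper is organized in the following way. Section~\ref{cancel} introduces the pieces and their gluing. Section~\ref{spans} studies when general tangent spaces are independent modulo a given subspace. In Section~\ref{mainsec} we prove Theorem~\ref{main}, assuming the existence of a suitable chain. That chain is constructed in Section~\ref{construction}.

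\medskip
\noindent{\bf Notation and conventions.} The ground field is $\C$. All dimensions are affine, and $T_x$ denotes the tangent space at $x$ to the relevant cone of rank one tensors. Limits of subspaces are taken in a Grassmannian.

\section{Cancellations on Segre varieties}\label{cancel}

In this section we attach a cancellation to a code, compute a flat limit of the space it spans to first order, and explain how to glue such cancellations.

\begin{Notation}
Fix a basis $e_0,\dots,e_{a_f-1}$ of each $V_f$, and write $[j]=\{1,\dots,j\}$. For $F\subset[k]$ set $V_F=\bigotimes_{f\in F}V_f$, and define $N_F$, $m_F$ and $X_F$ accordingly. Let $G_F=\prod_{f\in F}\GL(V_f)$, with Lie algebra $\g_F$. We drop the subscript when $F=[k]$.

The space $V_F$ has the basis $e_\alpha$ indexed by $I_F=\prod_{f\in F}\{0,\dots,a_f-1\}$, and we identify its elements with functions on $I_F$. We write $\dist$ for the Hamming distance on $I_F$. A function of the form $\sum_f\psi_f(\alpha_f)$ is called \textit{additive}. Additive functions form a space of dimension $m_F$.

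Note that $a_f\leq m$, $k<m$ and $N\leq 2^m$. A Hamming ball of radius $s$ has at most $m^s$ points, and there are fewer than $m^2$ triples $(f,u,v)$ with $0\leq u,v<a_f$ and $u\neq v$.
\end{Notation}

\begin{Definition}
Let $A$ be a finite abelian group. A choice of \textit{labels} $\chi_f(u)\in A$ defines a \textit{colouring} $c(\alpha)=\sum_f\chi_f(\alpha_f)$ of $I_F$, and likewise of $I_{F'}$ for $F'\subset F$. The elements $\chi_f(u)-\chi_f(v)$ with $u\neq v$ are its \textit{differences}. Given $Z\subset F$, we say that $(c,Z)$ is \textit{admissible} if
\begin{itemize}
\item[(\textit{a})] $|A|>2m^4$, and distinct triples $(f,u,v)$ give distinct differences;
\item[(\textit{b})] $F\setminus Z$ contains four disjoint sets $F'$ such that $c:I_{F'}\to A$ is surjective.
\end{itemize}
\end{Definition}

By (\textit{a}), differences are nonzero, and distinct indices of the same colour are at distance at least $3$. Until Definition~\ref{chain} we fix an admissible pair $(c,Z)$ and an index $z\in I_Z$.

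\begin{Lemma}\label{additive}
Let $f_0\in F$, $\emptyset\neq J\subset\{0,\dots,a_{f_0}-1\}$ and $b\in A$. The set
$$
\{\alpha\in I_F\ |\ c(\alpha)=b,\ \alpha_{f_0}\in J,\ \dist(\alpha_Z,z)\leq 2\}
$$
is not empty. An additive function that is constant on it is constant on $\{\alpha\ |\ \alpha_{f_0}\in J\}$.
\end{Lemma}

\begin{proof}
Three of the sets in (\textit{b}), say $F_1,F_2,F_3$, avoid $f_0$. Any of them can be used to adjust the colour, so the set is not empty.

Let $\psi$ be additive and constant on the set. Fix permitted values of the coordinates outside $F_1\cup F_2\cup F_3$. The part of $\psi$ coming from $F_i$ then depends only on $c(\alpha_{F_i})$, and so it defines $\phi_i:A\to\C$. The sum $\phi_1(b_1)+\phi_2(b_2)+\phi_3(b_3)$ is constant when $b_1+b_2+b_3$ has a prescribed value. Hence $\phi_i(x+b')-\phi_i(x)$ does not depend on $x$. As a function of $b'$ it is a homomorphism $A\to\C$, and so it vanishes.

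Thus $\psi$ does not involve the coordinates in the $F_i$, and it is constant on the set obtained by dropping the condition $c(\alpha)=b$. Take $\alpha$ in this larger set with $\dist(\alpha_Z,z)\leq1$, and vary one coordinate at a time to conclude.
\end{proof}

For a character $\gamma$ of $A$, the function $\varphi_\gamma=\gamma\circ c$ is a rank one tensor without zero entries. Its tangent space consists of the products of $\varphi_\gamma$ with additive functions. We write $1_b$ for the indicator function of $c^{-1}(b)$. The $1_b$ and the $\varphi_\gamma$ have the same span.

\begin{Definition}\label{link}
Let $y\in X_{[k]\setminus F}$, $b_0\in A$ and $\cC=c^{-1}(b_0)$. The \textit{link} with base $y$ and colour $b_0$ is the cancellation of length $\ell=|\cC|+|A|$ given by
$$
\sum_{\alpha\in\cC}y\otimes e_\alpha-\sum_\gamma\frac{1}{|A|\gamma(b_0)}\,y\otimes\varphi_\gamma=0.
$$
The tensors $y\otimes e_\alpha$ are its \textit{code terms}. Let $\Lambda$ be the span of the tangent spaces at all its terms.

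Let $\Delta\subset A$ consist of $0$ and the differences. Since $|A|>2m^4$, we can choose $b_1,b_2$ such that $b_0+\Delta$, $b_1+\Delta$ and $b_2+\Delta$ are disjoint. Choose distinct $f_1,f_2\in F$, and set
$$
w=1_{b_1}\cdot[\alpha_{f_1}=0]+1_{b_2}\cdot[\alpha_{f_2}=0],\qquad \cT=\Lambda+\g\cdot(y\otimes w),
$$
where the brackets denote indicator functions. Note that $y\otimes w\in\Lambda$. A $G$-translate of a link is also called a link, and carries the translated data.
\end{Definition}

\begin{Proposition}\label{limit}
We have $\dim\cT=\ell m-1$. There is a diagonal one-parameter subgroup $\lambda$ of $G_F$ such that $\cT^0=\lim_{t\to0}\lambda(t)\cT$ has the following properties.
\begin{itemize}
\item[(\textit{a})] $\cT^0=\bigoplus_{\alpha\in I_F}L_\alpha\otimes e_\alpha$, where each $L_\alpha$ is $0$, $\langle y\rangle$ or $T_y$.
\item[(\textit{b})] $\cT^0=E\oplus\bigoplus_{\alpha\in\cC}T_{y\otimes e_\alpha}$, where $\dim E=|A|m-1$ and
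$$
E\subset T_y\otimes\langle e_\alpha\ |\ \dist(\alpha_Z,z)\leq2\rangle .
$$
\end{itemize}
\end{Proposition}

\begin{proof}
Let $\cC^+$ be the set of indices at distance at most $1$ from $\cC$. It has $|\cC|m_F$ elements. Denote by $\langle\cC\rangle$ and $\langle\cC^+\rangle$ the corresponding coordinate subspaces. Then $\cT=y\otimes U_1+T_y\otimes U_0$, where
$$
U_0=\langle\cC\rangle+\langle 1_b\ |\ b\in A\rangle+\langle w\rangle\ \subset\
U_1=\langle\cC^+\rangle+\langle 1_b\psi\ |\ b\in A,\ \psi\text{ additive}\rangle+\g_Fw .
$$
We study the restrictions of these spaces to
$$
\Omega=\{\alpha\notin\cC^+\ |\ \dist(\alpha_Z,z)\leq2\}.
$$

If $b\notin b_0+\Delta$, no index of colour $b$ lies in $\cC^+$. If $b=b_0+\chi_f(u)-\chi_f(v)$ with $u\neq v$, an index $\alpha$ of colour $b$ lies in $\cC^+$ exactly when $\alpha_f=u$. By Lemma~\ref{additive}, the functions $1_b\psi$ span a space of dimension $m_F$ in the first case and $m_F-1$ in the second. This holds both modulo $\langle\cC^+\rangle$ and after restriction to $\Omega$. For $b=b_0$ both dimensions are zero.

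Next suppose that, for some $\xi=(\xi^f)\in\g_F$, the function $\xi w$ agrees on $\Omega$ with a sum $\sum_b1_b\psi_b$, with the $\psi_b$ additive. We claim that every $\xi^f$ is scalar. Fix $i\in\{1,2\}$, and consider the colours
$$
b=b_i\qquad\text{and}\qquad b=b_i+\chi_f(u)-\chi_f(v),\quad f\neq f_i,\ u\neq v .
$$
They lie outside $b_0+\Delta$. On indices of such a colour, $\xi w=[\alpha_{f_i}=0]\cdot\psi'$, where respectively
$$
\psi'=\sum_f\xi^f_{\alpha_f\alpha_f}\qquad\text{and}\qquad\psi'=\xi^f_{uv}\cdot[\alpha_f=u].
$$
Apply Lemma~\ref{additive} with $f_0=f_i$. Taking $J=\{1\}$ shows that $\psi_b$ depends only on $\alpha_{f_i}$. Taking $J=\{0\}$ then shows the same for $\psi'$. So $\xi^f$ is scalar for $f\neq f_i$, and the claim follows because $f_1\neq f_2$.

Therefore $U_1/\langle\cC^+\rangle$ restricts injectively to $\Omega$, and has dimension
$$
(|A|-1)m_F-\sum_{f\in F}a_f(a_f-1)+\sum_{f\in F}(a_f^2-1)=|A|m_F-1 .
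$$
Every colour other than $b_0$ occurs in $\Omega$, and $w$ is not constant on the part of $\Omega$ of colour $b_1$. So $U_0/\langle\cC\rangle$ also restricts injectively to $\Omega$, and has dimension $|A|$. It follows that
$$
\dim\cT=(\ell m_F-1)+(m-m_F)\ell=\ell m-1 .
$$

Choose $\lambda$ so that the $e_\alpha$ have distinct weights, and so that a smaller value of $\dist(\alpha_Z,z)$ always gives a smaller weight. The limits of $U_0\subset U_1$ are nested coordinate subspaces, spanned by the terms of lowest weight of their elements. This gives (\textit{a}). A nonzero element of $U_1$ vanishing on $\cC^+$, or of $U_0$ vanishing on $\cC$, does not vanish identically on $\Omega$. Hence its term of lowest weight satisfies $\dist(\alpha_Z,z)\leq2$. This gives (\textit{b}).
\end{proof}

Now we glue links together. For a list $x$ of elements of $V_1\times\dots\times V_k$, we write $\Phi(x)\in V$ for the sum of the corresponding tensor products.

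\begin{Definition}\label{chain}
A \textit{chain} is a sequence of links $\cL_1,\dots,\cL_\nu$, of lengths $\ell_i$, with marked code terms $x_i^+\in\cL_i$ and $x_{i+1}^-\in\cL_{i+1}$ for $i<\nu$, such that $x_i^++x_{i+1}^-=0$. The two marked terms of a link are required to be distinct. The unmarked terms form a cancellation of length
$$
r_0=\sum_i\ell_i-2(\nu-1).
$$
Two chains are \textit{equivalent} if their marked links are $G$-translates of each other, one by one.

Let $\Theta$ be the affine space of tuples $\theta=(\theta_1,\dots,\theta_\nu)$, with $\theta_i\in\prod_f\End(V_f)$, such that $\theta_{i+1}$ fixes each factor of $x_i^+$. Apply $g_i=\theta_1\cdots\theta_i$ to the factors of the unmarked terms of $\cL_i$, and call the resulting list $x(\theta)$. The images of the marked terms still cancel in pairs, so $\Phi(x(\theta))=0$. For $h\geq0$ define the polynomial map
$$
\Psi_h(\theta,\eta,p)=d\Phi_{x(\theta)}(\eta)+\Phi(p)\in V,
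$$
where $\eta$ and $p$ are lists of lengths $r_0$ and $h$.
\end{Definition}

\begin{Lemma}\label{glue}
Dominance of $\Psi_h$ depends only on the equivalence class of the chain. Every chain has a subspace $S'\subset\sum_i\cT_i$, of codimension at most $(\nu-1)(m-1)$ in this sum, such that $\Psi_h$ is dominant whenever $S'$ and $h$ general tangent spaces span $V$.
\end{Lemma}

\begin{proof}
An element of $G$ fixing $x_i^+$ can be rescaled, without changing its action on $V$, so as to fix each factor of $x_i^+$. So the chains $(g_i\cL_i)$, for invertible $\theta\in\Theta$, are exactly those equivalent to the given one. This proves the first assertion.

Since $T_x=\g x$ and the terms of $\cL_i$ sum to zero, $T_{x_i^+}$ lies in the span of the tangent spaces at the other terms of $\cL_i$. By induction on $i$, the tangent spaces at the unmarked terms span $\sum_i\Lambda_i$. So for invertible $\theta$ the image of $d\Phi_{x(\theta)}$ is $\sum_ig_i\Lambda_i$.

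Let $w_i\in\Lambda_i$ be the vector with $\cT_i=\Lambda_i+\g w_i$. Let $S'$ be the image of the differential of
$$
\Theta\times\prod_i\Lambda_i\to V,\qquad(\theta,(v_i))\mapsto\sum_ig_iv_i,
$$
at $\theta=\mathrm{id}$ and $v_i=w_i$. This subspace gives the stated criterion for dominance. It contains $\sum\Lambda_i$, and all sums $\sum\xi_iw_i$ such that $\xi_{i+1}-\xi_i\in\g$ kills the factors of $x_i^+$. Scalars send $w_i$ into $\Lambda_i$, so it is enough that $(\xi_{i+1}-\xi_i)x_i^+\in\langle x_i^+\rangle$. This imposes $m-1$ linear conditions for each $i<\nu$.
\end{proof}

\section{Spans of general tangent spaces}\label{spans}

In this section we single out a class of subspaces modulo which general tangent spaces stay independent. We show that the class is preserved when a factor is added, with no loss in the estimates. Throughout we assume that $m\geq100$, and we fix an integer $D\geq m^4$ and a set $B=[j_0]$ with $N_B\geq D^3$. A \textit{family} of subspaces is a rational map from an irreducible variety to a Grassmannian.

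\begin{Definition}\label{good}
Let $j\geq j_0$ and $d\leq2D$. A family of subspaces $S\subset V_{[j]}$ is \textit{$d$-good} if the following holds. Let $L_1,\dots,L_s\subset V_{[j]}$ be subspaces, and $h\geq0$ an integer, such that
$$
\sum_i\dim L_i\leq d,\qquad\codim S-\sum_i\dim L_i-hm_{[j]}\geq3mD .
$$
Then the sum $S+\sum_ig_iL_i+T_{x_1}+\dots+T_{x_h}$ is direct for a general choice of $S$, of $g_i\in G_B$, and of $x_1,\dots,x_h\in X_{[j]}$.
\end{Definition}

\begin{Remark}\label{adding}
Suppose that $S$ is $d$-good. Add to it general tangent spaces, general points of $X_{[j]}$, and a general member $L$ of a $G_B$-stable family with $\dim L\leq d$, all chosen independently of $S$ and of each other. If the expected codimension is at least $3mD$, then the sum is direct and forms a $(d-\dim L)$-good family. Indeed, the general points can always be added last, and each of them enlarges any proper subspace.
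\end{Remark}

The proof of the next lemma is the stationarity argument of \cite{Ad88} and \cite{BC23}.

\begin{Lemma}\label{start}
The zero subspace of $V_B$ is $2D$-good.
\end{Lemma}

\begin{proof}
Let $L,L'\subset V_B$ satisfy $(h+\dim L)\dim L'<N_B$. We claim that $L$ meets $g_1L'+\dots+g_hL'$ trivially for general $g_i\in G_B$.

The dimension of $L\cap(g_1L'+\dots+g_iL')$ is nondecreasing in $i$. If the claim fails, it takes the same positive value at $i$ and $i+1$, for some $i<h+\dim L$. The intersection is then unchanged when one of $g_1,\dots,g_i$ is replaced by another general element, so it does not depend on them. Hence the vectors lying in $g_1L'+\dots+g_iL'$ for general $g_1,\dots,g_i$ form a nonzero $G_B$-stable subspace. Since $V_B$ is irreducible, we get $N_B\leq i\dim L'$, a contradiction.

Now take data as in Definition~\ref{good}. The claim with $h=1$ shows successively that the $g_iL_i$ are independent. With $L$ and $L'$ tangent spaces, it shows that the $T_{x_i}$ are independent. With $L=\bigoplus g_iL_i$ and $L'$ a tangent space, it shows that the whole sum is direct.
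\end{proof}

Next we add a factor. Fix $j>j_0$, and write $a=a_j$ and $\mu=m_{[j-1]}$, so that $m_{[j]}=\mu+a-1$. We view $V_{[j]}$ as the sum of the \textit{slices} $V_{[j-1]}\otimes e_u$. As in \cite{AOP09}, we specialize points into slices, using
\begin{equation}\label{split}
T_{y\otimes e_u}=(T_y\otimes e_u)\oplus\bigoplus_{v\neq u}\langle y\rangle\otimes e_v .
\end{equation}
Families $S_0,\dots,S_{a-1}$ in $V_{[j-1]}$, over a common parameter variety, are called \textit{balanced of size $q$} if $q\geq D^3$ and all their codimensions lie in $[(1-D^{-2})q,q]$.

We need an elementary estimate. Suppose that $q\geq D^3$, and that the integers $q_0,\dots,q_{a-1},h$ satisfy
$$
|q_u-q|\leq\frac q{8m},\qquad\Big|hm_{[j]}-\sum_uq_u\Big|\leq4mD .
$$
Since $a,\mu\geq2$, we have $a/m_{[j]}\leq1-1/m$ and $a\mu/m_{[j]}\geq4/3$. It follows that
\begin{equation}\label{numerics}
q_u-h\geq\frac q{2m},\qquad h\mu-q_u\geq\frac q4 .
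\end{equation}
Define $h_u\geq 0$ and $s_u$ by division with remainder. By \eqref{numerics} they satisfy
\begin{equation}\label{division}
q_u-h=h_u(\mu-1)+s_u,\qquad0\leq s_u<\mu-1,\qquad h-h_u\geq\frac q{4m}.
\end{equation}

\begin{Proposition}\label{step}
If $S_0,\dots,S_{a-1}$ are $d$-good and balanced, then $S=\bigoplus_uS_u\otimes e_u$ is $d$-good.
\end{Proposition}

\begin{proof}
Take $L_i$ and $h$ as in Definition~\ref{good}, with $h$ as large as possible. The diagonal torus of $\GL(V_j)$ preserves $S$ and commutes with $G_B$. By semicontinuity we may therefore replace each $L_i$ by a limit of the form $\bigoplus_uL_{i,u}\otimes e_u$.

Set $q_u=\codim S_u-\sum_i\dim L_{i,u}$. Then \eqref{division} applies, and
$$
\sum_uh_u\geq\frac{\sum_uq_u-ah}{\mu-1}-a\geq h+\frac{3mD}{\mu-1}-a\geq h .
$$
Decrease the $h_u$ until their sum is $h$, and place $h_u$ general points in slice $u$. By \eqref{split}, that slice receives $h_u$ general tangent spaces and $h-h_u$ general points, of total dimension $h+h_u(\mu-1)\leq q_u$.

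Before the general points are added, the expected codimension is at least $h-h_u\geq3mD$. So the sum is direct at that stage, because $S_u$ is $d$-good, and it stays direct when the points are added. Each slice thus imposes a nonempty open condition on the parameters, and the result follows.
\end{proof}

At the last factor we need to fill the space with no loss from rounding. The remainders $s_u$ will be supplied by the defectivity of $(\P^1)^4$.

\begin{Proposition}\label{fill}
Let $j=k$, and let $S_0,\dots,S_{a-1}$ be $D$-good and balanced of size $q$. A general member $S=\bigoplus_uS_u\otimes e_u$ has the following property. If $S'\subset S$ is any subspace with $\dim S/S'\leq q/(8m)$, then $S'$ and $h=\lceil(\codim_VS')/m\rceil$ general tangent spaces span $V$.
\end{Proposition}

\begin{proof}
We start by constructing some limits of triples of tangent spaces. Let $y_1,y_2,y_3\in X_{[k-1]}$ be general points of the cone over a Segre subvariety $(\P^1)^4\times\{pt\}$. Three general tangent spaces in $(\C^2)^{\otimes4}$ span a space of dimension $14$ rather than $15$ (see \cite{CGG11}). Each coordinate direction normal to the subvariety contributes three independent vectors. So there is exactly one relation $v_1+v_2+v_3=0$ with $v_i\in T_{y_i}$, up to scale.

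Any two of the $T_{y_i}$ are independent, and their sum does not contain the third point. Hence $v_1\notin\langle y_1,y_2,y_3\rangle$. For $u\geq1$, consider the span of the tangent spaces at
$$
y_1\otimes(e_0+te_u),\qquad y_2\otimes e_0,\qquad y_3\otimes e_0 .
$$
Its limit as $t\to0$ is generated by the $T_{y_i\otimes e_0}$ and $v_1\otimes e_u$. We call this limit a \textit{$u$-triple}. Compared with three general points of slice $0$, it contributes one dimension less to slice $0$ and one more to slice $u$.

Passing to a limit under the diagonal torus of $\GL(V_k)$, we may assume that $S'=\bigoplus S'_u\otimes e_u$ with $S'_u\subset S_u$. Set $q_u=\codim S'_u$. For $u\geq1$ define $h_u$ and $s_u$ by \eqref{division}. Set $s=\sum_{u\geq1}s_u<m^2$ and $h_0=h-\sum_{u\geq1}h_u$. Then
$$
h+h_0(\mu-1)-s=hm-\sum_{u\geq1}q_u\in[q_0,q_0+m).
$$
By \eqref{numerics}, this gives $h_0\geq3s$ and $h-h_0\geq q/(4m)-2m^2$.

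Place $h_u$ points in slice $u$. Among those in slice $0$, use $3s$ to form $s_u$ independent general $G_B$-translates of a $u$-triple, for each $u\geq1$. Keep all other points general in their slices. The dimensions contributed to slice $u$ then add up to a number in $[q_u,q_u+m)$.

At least $q/(4m)-3m^2$ of these dimensions come from general points placed in other slices. The triples contribute at most $3m^3\leq D$. Without those general points, the expected codimension of the sum of $S_u$ and the contributions is at least
$$
\frac q{4m}-3m^2-m-\frac q{8m}\geq3mD .
$$
So that sum is direct. Only finitely many instances of Definition~\ref{good} can occur here, and therefore a general $S$ works for every $S'$. The sum remains direct when $S_u$ is replaced by $S'_u$, and the general points then fill the slice. We conclude by semicontinuity.
\end{proof}

\section{Minimal decompositions of general tensors}\label{mainsec}

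In this section we prove Theorem~\ref{main}. The geometric input is the following result, which is proved in Section~\ref{construction}.

\begin{Theorem}\label{exists}
Assume that $N\geq m^{10000}$. One can compute in time $2^{m^{O(1)}}$ a chain with $\nu\leq m^{O(1)}$ links, defined over a cyclotomic field of degree $m^{O(1)}$, such that
$$
h=\lfloor N/m\rfloor+1-r_0
$$
satisfies $0\leq h\leq m^{O(1)}$, and $\Psi_h$ is dominant.
\end{Theorem}

We also need the following standard algorithm. We apply it to complex systems by separating real and imaginary parts.

\begin{Theorem}[{\cite[Theorem 13.22]{BPR06}}]\label{bpr}
Consider $s$ equations and inequalities in $v$ real unknowns, of degree at most $d\geq2$, with integer coefficients of at most $\beta$ bits. In $(sd)^{O(v)}\beta^{O(1)}$ bit operations one can decide whether there is a solution, and find one if so. Its coordinates are given as rational functions of a real root of a univariate polynomial. These data have degree $d^{O(v)}$ and integer coefficients of $\beta d^{O(v)}$ bits.
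\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
If $N<m^{10000}$, apply Theorem~\ref{bpr} to $\Phi(p)=T$ for lists $p$ of lengths $1,2,\dots,N$, and stop at the first solution. There are $m^{O(1)}$ unknowns, and the decomposition is minimal.

Assume now that $N\geq m^{10000}$, and take the chain given by Theorem~\ref{exists}. The variables $\theta$ and $p$ have $m^{O(1)}$ coordinates in total. Recall that $N\leq2^m$.

\smallskip
\noindent\textit{Step 1: the open set.} The matrix $d\Phi_{x(\theta)}$ has size $N^{O(1)}$, and its entries have degree at most $k\nu$ in $\theta$. Its generic rank $\rho$ is attained on any grid with $Nk\nu+1$ values for each coordinate. By searching such a grid we find, in time $2^{m^{O(1)}}$, a $\rho\times\rho$ minor $M(\theta)$ that does not vanish identically.

Since $\Psi_h$ is dominant, generic smoothness gives a dense open set $\mathcal U$ whose points are regular values of $\Psi_h$ and have a preimage with $M(\theta)\neq0$. We shrink $\mathcal U$ so that its points have rank at least $\lceil N/m\rceil$.

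\smallskip
\noindent\textit{Step 2: solving $\Psi_h=T$.} Where $M(\theta)\neq0$, the vector $T-\Phi(p)$ lies in the image of $d\Phi_{x(\theta)}$ if and only if the $N-\rho$ minors obtained by bordering $M$ with this vector vanish. These are polynomials of degree $2^{O(m)}$ in the $m^{O(1)}$ unknowns $(\theta,p)$. They can be expanded by interpolation within the stated time, and their coefficients have $2^{m^{O(1)}}\beta$ bits.

We treat the root of unity as one more unknown, subject to its cyclotomic equation. Replacing it by a conjugate only permutes the terms of each link. For $T\in\mathcal U$, Theorem~\ref{bpr} finds a solution with $M(\theta)\neq0$. Cramer's rule then gives $\eta$ with $\Psi_h(\theta,\eta,p)=T$.

\smallskip
\noindent\textit{Step 3: passing to a decomposition.} Since $\Phi(x(\theta))=0$, the expression
\begin{equation}\label{deform}
\Xi(t;\theta,\eta,p)=t^{-1}\Phi\big(x(\theta)+t\eta\big)+\Phi(p)
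\end{equation}
is a polynomial, and it equals $\Psi_h$ at $t=0$. For $t\neq0$ it is a sum of $r_0+h$ tensors of rank at most one.

As $T$ is a regular value, we can select by linear algebra $N$ coordinates $u$ among $(\theta,\eta,p)$ such that $J=\partial\Psi_h/\partial u$ is invertible at our solution $u_0$. Freeze the other coordinates.

All numbers obtained so far are algebraic of degree $2^{m^{O(1)}}$, and their minimal polynomials have $2^{m^{O(1)}}\beta$ bits. By the usual upper and lower bounds for roots, we can compute $H\leq2^{m^{O(1)}}\beta$, with $H\geq1$, such that $2^H$ bounds $\|J^{-1}\|$ and the norms of the first two derivatives of $\Xi$ on the unit ball about $(0,u_0)$. Take $t=2^{-10H}$. Then
$$
u\longmapsto u-J^{-1}\big(\Xi(t;u)-T\big)
$$
maps the ball of radius $2^{-4H}$ about $u_0$ into itself, with Lipschitz constant at most $1/2$. Its fixed point gives, by \eqref{deform}, an exact decomposition of $T$.

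To compute the terms to within $\varepsilon$, it suffices to perform $m^{O(1)}H+O(\log(1/\varepsilon))$ iterations, working with a comparable number of bits. Each iteration takes $N^{O(1)}$ arithmetic operations.

The decomposition has at most $r_0+h=\lfloor N/m\rfloor+1$ terms. This number is $\lceil N/m\rceil$ if $m\nmid N$, and $N/m+1$ otherwise.
\end{proof}

\begin{Corollary}\label{every}
Let $r$ be the generic rank, increased by one if the format is perfect. Given any tensor $T$ with Gaussian integer entries, a randomized algorithm finds, with probability at least $1/2$, a sum of at most $r$ rank one tensors within distance $\varepsilon$ of $T$. Its running time is bounded as in Theorem~\ref{main}.
\end{Corollary}

\begin{proof}
In the first case of the proof above, the algorithm returns at most $r$ terms whenever its input has rank at most $r$. In the second case it does so whenever the input has a preimage with $M(\theta)\neq0$ and no critical preimage. Each condition, or its negation, is an existential formula with $N^{O(1)}$ variables and $N^{O(1)}$ polynomials of degree $N^{O(1)}$.

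The set where these conditions fail has empty interior. By effective quantifier elimination \cite[Theorem 14.16]{BPR06}, it is described by $2^{N^{O(1)}}$ real polynomials of degree $2^{N^{O(1)}}$. So it lies in a real hypersurface of degree $2^{N^{O(1)}}$. By the Schwartz--Zippel lemma, a random perturbation of $T$ of norm less than $\varepsilon/2$, with $N^{O(1)}$ random bits in each entry, avoids this hypersurface with probability at least $1/2$. Clear denominators and run the algorithm.
\end{proof}

\begin{Remark}
The one parameter lost in Theorem~\ref{exists} is the common scale of the cancellation, which is $t^{-1}$ in \eqref{deform}. This is the source of the extra term in perfect formats.
\end{Remark}

\section{Construction of the chain}\label{construction}

In this section we prove Theorem~\ref{exists}. We use \textit{large links}, whose tangent spaces fill almost all of $V$, and join them by sequences of \textit{small links}. The indices are arranged so that, in a flat limit, the small links never share a block of coordinates with the two large links on which they depend, except at the gluing points.

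\subsection{Factors and colourings}
Say that $F$ has \textit{size about $x$} if $x\leq N_F<mx$. Since $a_f\leq m$, such sets can be chosen greedily. We make the following choices in order, with all the sets of factors disjoint.
\begin{itemize}
\item[(1)] A prime $P\in[m^9,2m^9]$, and sets $Y,K_1,K_2,K_3$, each made of four sets of size about $P^3$. To each $K_i$ we add a set $Z_i$ of five more factors. Put $K=K_1\cup K_2\cup K_3$.
\item[(2)] A prime $Q\in[m^5N_K,2m^5N_K]$, and a set $Y'$ made of four sets of size about $Q^3$.
\item[(3)] With $D=mPQ$, a set $Z$ of size about $D^5$, and a set $B$ of size about $2D^3$.
\end{itemize}
We have $N_Y\leq m^{124}$, $N_K\leq m^{387}$, $N_{Y'}\leq m^{4720}$, $N_Z\leq m^{2021}$ and $N_B\leq m^{1214}$. So the assumption $N\geq m^{10000}$ leaves enough factors. It also implies that $m\geq100$.

Set $R=K\cup Y'\cup Z$ and $U=[k]\setminus R$. Renumber the factors so that
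$$
B=[j_0],\qquad U\setminus Y=[j_1],\qquad U=[j_2].
$$

Choose labels $\chi'$ in $\Z/P$ on $U\cup K$, with colouring $c'$, such that the differences are distinct, $c'$ is surjective on each of the sixteen sets of size about $P^3$, and distinct indices of the same colour are at distance at least $5$.

Random labels have these properties with positive probability. The first and the last fail with probability at most $m^4/P$ and $m^8/P$. The colours of distinct indices are pairwise independent. So, by Chebyshev's inequality, one of the sixteen sets misses a given colour with probability at most $P^{-2}$.

Put $n=2j_2$. Let $f(1),\dots,f(n)$ run twice through $1,\dots,j_2$, and let $K(1),\dots,K(n)$ run cyclically through $K_1,K_2,K_3$. Starting from $\tau_0=0$, choose $\tau_1,\dots,\tau_n\in I_K$, all zero on $Z_1\cup Z_2\cup Z_3$, such that:
\begin{itemize}
\item[(\textit{a})] $\tau_i$ agrees with $\tau_{i-1}$ outside $K(i)$;
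\item[(\textit{b})] $c'(\tau_i)+\chi'_{f(i)}(1)=c'(\tau_{i-1})+\chi'_{f(i)}(0)$;
\item[(\textit{c})] on $K(i)$, the index $\tau_i$ is at distance at least $3$ from each of $\tau_0,\dots,\tau_{i-1}$.
\end{itemize}
This is possible, since at least $P^3$ indices satisfy the other conditions and (\textit{c}) excludes at most $2m^3$.

Let $\Pi_i\subset I_K$ be the set of indices agreeing with $\tau_i$ outside $K(i)$, and let $\Pi=\bigcup_i\Pi_i$. Let $\Pi_i^\circ\subset\Pi_i$ consist of the indices at distance at least $3$ from both $\tau_{i-1}$ and $\tau_i$.

\begin{Lemma}\label{far}
The sets $\{\tau_0\},\dots,\{\tau_n\},\Pi_1^\circ,\dots,\Pi_n^\circ$ are pairwise at distance at least $3$.
\end{Lemma}

\begin{proof}
This is clear for two sets inside the same $\Pi_i$. For $\pi\in\Pi_i$ and $\pi'\in\Pi_{i+1}$ we have $\dist(\pi,\pi')=\dist(\pi,\tau_i)+\dist(\tau_i,\pi')$, which settles that case. If $i'\geq i+2$, there is $l$ with $i<l<i'$ and $K(l)\neq K(i),K(i')$. By (\textit{c}), the sets $\Pi_i$ and $\Pi_{i'}$ are at distance at least $3$ already on $K(l)$.
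\end{proof}

Finally choose labels $\chi''$ in $\Z/Q$ on $R$, with colouring $c''$, such that the differences are distinct, $c''$ is surjective on the four parts of $Y'$, and the following holds.
\begin{itemize}
\item[$(*)$] For $\tau\in\{\tau_0,\tau_n\}$ and $\rho\in I_{Y'\cup Z}$, the only index of colour $c''(\tau,\rho)$ within distance $2$ of $\Pi\times\{\rho\}$ is $(\tau,\rho)$.
\end{itemize}
Condition $(*)$ asks that certain nonzero linear forms in the labels do not vanish. Each of them is the sum of $c''(\pi)-c''(\tau)$, for some $\pi\in\Pi$, and at most two differences. So there are at most $2m^4N_K\leq2Q/m$ such forms, and again random labels work with positive probability.

\subsection{The links}
For $j_0\leq j\leq j_1$ define integers $p_j$ and $q_j\in[D^3,D^3+m)$ by
$$
q_{j_0}=N_B-p_{j_0}m,\qquad q_j=a_jq_{j-1}-p_jm .
$$
Then $1\leq p_j\leq2D^3$. For $j>j_1$ set $q_j=a_jq_{j-1}$. Note that
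\begin{equation}\label{sizes}
q_{k-1}\geq D^3N_Z/m\geq D^8/m,\qquad q_k=q_{j_1}N_YN_R\leq m^{O(1)}.
\end{equation}

Let $A=\Z/P\times\Z/Q$. Use the labels $(\chi',0)$ on $U$ and $(0,\chi'')$ on $R$. For $j_0\leq j\leq j_1$, the resulting colouring of $F=[k]\setminus[j]$ is admissible with the subset $Z$. For each such $j$ and each colour in $A$, take $p_j$ links of that colour, with independent general bases in $X_{[j]}$. These are the \textit{large links of level $j$}. Their total number is
$$
J=PQ\sum_jp_j\leq2D^4 .
$$

By $(*)$, the element $c''(\tau_n)-c''(\tau_0)$ generates $\Z/Q$. Every element of $\Z/Q$ occurs equally often as the second component of the colour of a large link. So we can number the large links $1,\dots,J$ in such a way that this component increases by $c''(\tau_n)-c''(\tau_0)$ at each step. Let $y_s$ be the base of link $s$.

Since $N_Z\geq2Jm^4$, there are indices $z_1,\dots,z_J,z'_1,\dots,z'_{J-1}\in I_Z$ pairwise at distance at least $5$. We apply Proposition~\ref{limit} to link $s$ with $z=z_s$.

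We now join link $s$ to link $s+1$. Choose $\rho_s\in I_{Y'\cup Z}$, equal to $z'_s$ on $Z$, such that $c''(\tau_0,\rho_s)$ is the second component of the colour of link $s$. By adjusting the coordinates in $Y$, we find code terms
$$
u_0\otimes e_{(\tau_0,\rho_s)}\ \text{ of link }s,\qquad u_n\otimes e_{(\tau_n,\rho_s)}\ \text{ of link }s+1,
$$
with $u_0,u_n\in X_U$. Choose a new general point $u_{j_2}\in X_U$. Pass from $u_0$ to $u_{j_2}$, and then to $u_n$, by replacing one factor at a time, so that $u_{i-1}$ and $u_i$ differ exactly in the factor $f(i)$. Set $x_i=u_i\otimes e_{(\tau_i,\rho_s)}$.

For $1\leq i\leq n$, give $V_{f(i)}$ a basis whose first two vectors are the factors of $u_{i-1}$ and $u_i$, and whose other vectors are general. On $F=\{f(i)\}\cup K(i)$ the colouring $c'$ is admissible, with the subset $Z_l$ contained in $K(i)$. By (\textit{a}) and (\textit{b}), the tensors $x_{i-1}$ and $x_i$ are code terms of one link for this colouring. We call it a \textit{small link}, and apply Proposition~\ref{limit} to it with $z=(1,1,1,1,1)$.

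Altogether we have a sequence of
$$
\nu=J+n(J-1)\leq4mD^4
$$
links $\cL_1,\dots,\cL_\nu$, in which consecutive links share a code term. After rescaling the links, it becomes a chain. The general vectors chosen above range over an irreducible variety, on which $G_B$ acts.

\subsection{The flat limit}
Let $S=\sum_{i=1}^\nu\cT_i^0$ be the sum of the limits given by Proposition~\ref{limit}.

\begin{Proposition}\label{independent}
For general parameters,
\begin{equation}\label{dimS}
\dim S=\sum_{i=1}^\nu(\ell_im-1)-(\nu-1)m .
\end{equation}
Moreover $S=\bigoplus_uS_u\otimes e_u$, where the families $S_u\subset V_{[k-1]}$ are $D$-good and balanced of size $q_{k-1}$.
\end{Proposition}

\begin{proof}
For $\alpha\in I_{[k]\setminus[j]}$, call $V_{[j]}\otimes e_\alpha$ a \textit{cell of level $j$}. The limit space of a large link of level $j$ is the sum of its intersections with the cells of level $j$. The same is true for small links and the cells of level $j_2$, which are indexed by $I_R$.

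\smallskip
\noindent\textit{The small links.} Consider those joining the large links $s$ and $s+1$. Distinct code terms of the $i$-th small link have $K$-indices at distance at least $4$. The indices supporting its space $E$ have at least three nonzero entries in $Z_l$. So its limit space is the direct sum of $T_{x_{i-1}}$, of $T_{x_i}$, and of a space lying in the cells within distance $1$ of $\Pi_i^\circ\times\{\rho_s\}$. By Lemma~\ref{far}, all these summands occupy disjoint sets of cells, apart from the repetition of each $T_{x_i}$ with $0<i<n$.

Hence the sum of the $n$ limit spaces is $T_{x_0}\oplus T_{x_n}\oplus W_s$, where $\dim W_s$ is the sum of their dimensions minus $(n+1)m$. In particular $\dim W_s\leq nm(mN_K+P)\leq D$. The spaces $T_{x_0}$ and $T_{x_n}$ already lie in the limit spaces of the large links. Since $\nu-1=(J-1)(n+1)$, formula \eqref{dimS} will follow once we show that the $W_s$ and the limit spaces of the large links are independent.

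Suppose that $W_s$ has a nonzero component in the cell $\sigma\in I_R$. Then $\sigma$ is within distance $1$ of $\Pi\times\{\rho_s\}$, and at distance at least $2$ from $(\tau_0,\rho_s)$ and $(\tau_n,\rho_s)$. By $(*)$, the tangent spaces at the code terms of the large links $s$ and $s+1$ have no component in this cell. Their spaces $E$ have none either, by the choice of $z_s$, $z_{s+1}$ and $z'_s$.

Now $W_s$ depends only on $y_s$, $y_{s+1}$ and the vectors introduced for its own small links, and it does so $G_B$-equivariantly. We conclude that \textit{the component of $W_s$ in a cell varies in a $G_B$-stable family, independently of everything that the large links contribute to that cell.}

Call the spaces $W_s$, and the spaces $E$ of the large links, the \textit{extra spaces}. Each has dimension at most $D$. By the choice of the $z_s$ and $z'_s$, at most one of them has a nonzero component in any given cell of level $j_2$.

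\smallskip
\noindent\textit{Induction on the level.} For a cell $\alpha$ of level $j\geq j_0$, let $S_\alpha\subset V_{[j]}$ be the sum of the components in that cell of the limit spaces of the large links of level at most $j$. If $j\geq j_2$, include also the components of the $W_s$. We claim that, for $j<k$, this sum is direct, that
\begin{equation}\label{codim}
(1-D^{-2})q_j\leq\codim S_\alpha\leq q_j,
\end{equation}
and that $S_\alpha$ is $2D$-good for $j<j_2$ and $D$-good for $j\geq j_2$.

We first check \eqref{codim} for the expected codimension. For $j\leq j_1$, the tangent spaces at the code terms of level $j$ contribute $p_j$ tangent spaces to the cell $\alpha$. They also contribute $p_j$ lines for each of the $m-m_{[j]}$ neighbours of $\alpha$. These have total dimension $p_jm$. So, without the extra spaces, the expected codimension is exactly $q_j$. The extra spaces lower it by at most $D$ when $j\leq j_2$, and by at most $Da_{j_2+1}\cdots a_j$ when $j>j_2$. In both cases the loss is at most $D^{-2}q_j$.

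To form $S_\alpha$, we begin with zero if $j=j_0$, and with $\bigoplus_uS_{(u,\alpha)}\otimes e_u$ otherwise. By Lemma~\ref{start}, or by induction and Proposition~\ref{step}, this family is $2D$-good for $j\leq j_2$ and $D$-good for $j>j_2$.

If $j\leq j_1$, each large link $s$ of level $j$ then adds $0$, $\langle y_s\rangle$ or $T_{y_s}$, by Proposition~\ref{limit}(\textit{a}). These points $y_s$ are general, and independent of each other and of the lower levels. If $j=j_2$, we add the component of at most one $W_s$, which has the independence property proved above. At the other levels nothing is added. The expected codimension always exceeds $3mD$, so Remark~\ref{adding} completes the induction.

The claim for $j=k-1$ gives both assertions of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exists}]
Fix general parameters, and let $\lambda_i$ be the one-parameter subgroup attached to $\cL_i$ by Proposition~\ref{limit}. It only rescales the code terms of $\cL_i$. So for $t\neq0$ suitable multiples of the links $\lambda_i(t)\cL_i$ form a chain equivalent to ours.

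Set $S(t)=\sum_i\lambda_i(t)\cT_i$. Consecutive summands share a tangent space, so $\dim S(t)$ is at most the right hand side of \eqref{dimS}. The limit of $S(t)$ contains $S$. By Proposition~\ref{independent}, it equals $S$.

For general $t$, choose inside the subspace given by Lemma~\ref{glue} a subspace $S'(t)$ of codimension exactly $(\nu-1)(m-1)$ in $S(t)$. Its dimension is
$$
\sum_i(\ell_im-1)-(\nu-1)(2m-1)=r_0m-1 .
$$
Let $S'\subset S$ be a limit point of the $S'(t)$ as $t\to0$. By \eqref{sizes},
$$
\dim S/S'\leq\nu m\leq4m^2D^4\leq\frac{q_{k-1}}{8m}.
$$
By Propositions~\ref{independent} and \ref{fill}, the space $V$ is spanned by $S'$ and
$$
h=\Big\lceil\frac{N+1-r_0m}{m}\Big\rceil=\Big\lfloor\frac Nm\Big\rfloor+1-r_0
$$
general tangent spaces. The same then holds for some $S'(t)$, and Lemma~\ref{glue} shows that $\Psi_h$ is dominant. By \eqref{sizes} we have $0\leq h\leq q_k+\nu m\leq m^{O(1)}$.

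It remains to compute a chain in this equivalence class. The labels and the indices $\tau_i$, $z_s$, $z'_s$, $\rho_s$ can be found by exhaustive search in time $2^{m^{O(1)}}$. The general vectors need not be computed, because they do not affect the equivalence class. We write each link in the standard bases, with a coordinate tensor as its base. All the marked terms are then coordinate tensors, and we glue the links successively by signed permutations of the bases. The resulting chain is defined over the field of $PQ$-th roots of unity.
\end{proof}

\end{document}
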